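\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage[hmargin=2.9cm,vmargin=2.9cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FZ}{\F\langle z_1,\ldots,z_n\rangle}
\newcommand{\Mat}{\mathbb{M}}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of the Sparsity Bound for Noncommutative Identity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this note we give a short proof of a theorem of Arvind, Mukhopadhyay
and Raja \cite{AMR16}: over a field with more than $d$ elements, a nonzero
noncommutative polynomial of degree $d$ with $t$ monomials takes a nonzero
value on some matrices of dimension $\lfloor\log t\rfloor+1$. The theorem
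yields a randomized black-box identity test that runs in time
$\poly(n,\log t,\log d)$ for $n$ variables.

The earlier proof isolates a monomial and follows it through the runs of a
nondeterministic automaton. Ours is an induction on the dimension, and its
only computation is a product of two block matrices. It shows that an
identity for generic $k\times k$ matrices, with its common prefix removed,
splits into at least two identities for dimension $k-1$.
\end{abstract}

\section{Introduction}

Let $\FZ$ be the ring of polynomials in noncommuting variables
$z_1,\ldots,z_n$ over a field $\F$. In black-box identity testing we may
evaluate an unknown $f\in\FZ$ at matrices of our choice, and we must decide
whether $f=0$. The cost depends on how large these matrices have to be.

\begin{definition}
The \emph{monomials} of $f\in\FZ$ are the words that have a nonzero
coefficient in $f$, possibly including the empty word. We call $f$ a
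\emph{polynomial identity} for the ring $\Mat_k(\F)$ of $k\times k$
matrices if $f(A_1,\ldots,A_n)=0$ for all $A_1,\ldots,A_n\in\Mat_k(\F)$.
\end{definition}

Bogdanov and Wee \cite{BW05} based a randomized test on the following
classical bound, which we quote only for comparison.

\begin{theorem}[Amitsur--Levitzki \cite{AL50}]
Every nonzero polynomial identity for $\Mat_k(\F)$ has degree at least $2k$.
\end{theorem}

Their test therefore uses matrices of dimension about half the degree. This
is too large for arithmetic circuits of size $s$, whose degree can reach
$2^s$. Arvind, Mukhopadhyay and Raja \cite{AMR16} showed that a dimension
logarithmic in the number of monomials also suffices. They encode $f$ in two
variables and find a small set of positions that distinguishes one monomial
of top degree from the others. They then build a nondeterministic automaton
that guesses these positions, expand a matrix entry as a sum over its runs,
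and check that one term survives. The journal version with Joglekar
\cite{AJMR19} and the extension to free group algebras \cite{ACDM19} also
rest on isolation by automata. More recently, as reported in \cite{Lu26},
Lakhani and Mukhopadhyay constructed a single integer hitting point for
sparse polynomials in characteristic zero. We know that work only through
this report.

The proof below keeps one idea from \cite{AMR16}, which is to divide the
monomials at the first place where they disagree. We apply it to the
polynomial itself and show that each part is again an identity, one
dimension lower. No individual monomial then has to be followed, so the
encoding, the isolating set, the automaton and the analysis of its runs are
all unnecessary.

\section{Main Result}

We prove the following statement, which is Theorem~2 of \cite{AMR16}.
Logarithms are to base $2$.

\begin{theorem}\label{thm-main}
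Suppose that $f\in\FZ$ is nonzero, has degree $d$ and has $t$ monomials, and
that $|\F|>d$. Then $f$ is not a polynomial identity for $\Mat_k(\F)$ for
any $k\ge\lfloor\log t\rfloor+1$.
\end{theorem}

The proof also bounds the error of the natural test. If the matrix entries
are drawn independently and uniformly from a finite set $S$, then $f$
evaluates to zero with probability at most $d/|S|$. Taking $|S|=2d+1$, in an
extension of $\F$ if necessary, recovers the algorithm of \cite{AMR16}.

\begin{corollary}
Given a black box for $f\in\FZ$ and upper bounds $d$ and $t$ on its degree
and number of monomials, one can test whether $f=0$ in randomized time
$\poly(n,\log t,\log d)$. For a circuit of size $s$ this is
$\poly(s,n,\log t)$.
\end{corollary}

\begin{remark}
Some condition on the field is needed. If $\F$ is finite, there are only
finitely many maps from $\Mat_k(\F)$ to itself, so $z_1^a-z_1^b$ is an
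identity for some $a\ne b$. The argument in \cite{AMR16}, as written, ends in
a field with more than $(n+2)d$ elements, because the encoding raises the
degree. The one below needs only the stated condition $|\F|>d$.
\end{remark}

\subsubsection*{Identities of generic matrices}

A tuple $X=(X_1,\ldots,X_n)$ of $k\times k$ matrices is \emph{generic} if its
$nk^2$ entries are distinct commuting indeterminates. Since $\det X_i\ne0$,
every product of the $X_i$ is invertible over the field of rational functions
in these entries.

\begin{lemma}\label{lem-generic}
Let $\F$ be any field, let $k\ge1$, and let $X$ be a generic tuple of
$k\times k$ matrices. If $f\in\FZ$ is nonzero and $f(X)=0$, then $f$ has at
least $2^k$ monomials.
\end{lemma}

\begin{proof}
We use induction on $k$. Cancel from $f$ the longest common prefix of its
monomials. This preserves their number and, by invertibility, the equation
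$f(X)=0$. Setting $X=0$ shows that $f$ has no constant term, so grouping the
monomials by their first letter gives
\[
f=z_1f_1+\cdots+z_nf_n .
\]
At least two of the $f_i$ are nonzero, because no common prefix remains. This
settles $k=1$.

For $k>1$, set the first column of every $X_i$ to zero. Then $X_i$ becomes
$\left(\begin{smallmatrix}0&v_i\\0&Y_i\end{smallmatrix}\right)$, where $Y$ is
a generic tuple of dimension $k-1$ and $v_i$ is a row of $k-1$ further
indeterminates. These matrices are block triangular, so the equation $f(X)=0$
becomes
\[
0=\sum_{i=1}^n
\begin{pmatrix}0&v_i\\0&Y_i\end{pmatrix}
\begin{pmatrix}\ast&\ast\\0&f_i(Y)\end{pmatrix}
=\begin{pmatrix}0&\sum_i v_if_i(Y)\\0&\ast\end{pmatrix}.
\]
In $\sum_i v_if_i(Y)$, the coefficient of the $j$th indeterminate of $v_i$ is
the $j$th row of $f_i(Y)$. Hence $f_i(Y)=0$ for every $i$. By induction each
nonzero $f_i$ has at least $2^{k-1}$ monomials, and so $f$ has at least
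$2\cdot2^{k-1}$.
\end{proof}

\begin{remark}
The same proof applies word for word to generic upper triangular matrices,
and there the bound is exact. Commutators of such matrices are strictly upper
triangular, so $(z_1z_2-z_2z_1)^k$ is an identity with $2^k$ monomials.
\end{remark}

\subsubsection*{Substituting field elements}

As in \cite{AMR16}, we finish with the DeMillo--Lipton--Schwartz--Zippel lemma
\cite{DL78,Sch80,Zip79}: if $S\subseteq\F$ is finite and nonempty, then a
nonzero polynomial over $\F$ of degree at most $d$ in $m$ commuting variables
vanishes on at most a $d/|S|$ fraction of $S^m$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $X$ be a generic tuple of $k\times k$ matrices. Since $t<2^k$,
Lemma~\ref{lem-generic} shows that some entry of $f(X)$ is a nonzero
commutative polynomial. Its degree is at most $d$. Choose a finite
$S\subseteq\F$ with $|S|>d$. That entry vanishes on at most a $d/|S|<1$
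fraction of the matrix tuples with entries in $S$, so $f(A)\ne0$ for some
$A\in\Mat_k(\F)^n$.
\end{proof}

\section*{Acknowledgement}

The theorem, its corollary and the idea of branching at the first
disagreement are due to Arvind, Mukhopadhyay and Raja \cite{AMR16}. The $f_i$
are the usual left quotients of $f$, analogous to Fox's free derivatives
\cite{Fox53}. Reading such derivatives from the corner of a block triangular
matrix is a classical device of Magnus \cite{Mag39} and Lewin \cite{Lew74}.
Draisma, Kahle and Wiersig \cite{DKW21} count terms by a similar induction
for commutative polynomials that vanish on matrices of bounded rank. No
result from these papers is assumed in the proof.

\end{document}
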